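\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Wasserstein contraction of every order for the stochastic Morris--Lecar neuron model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic Morris--Lecar model is a degenerate reflected diffusion for the voltage and the conductance of a neuron. Herda, Monmarch\'e and Perthame proved that its semigroup contracts the Wasserstein distance $\W_1$ in long time. For $p>1$, contraction of $\W_p$ was known only under a smallness condition on the coefficients. We prove it for every $p\in[1,\infty]$, all coefficients and every positive noise intensity, and we determine how the optimal rate depends on $p$. It is the same for all finite $p$. For $p=\infty$ it is the minimum of this common value and the leak conductance. A pointwise gradient bound and a log-Sobolev inequality for the steady state follow. The method also gives $\W_\infty$ contraction, at any temperature, for elliptic diffusions whose drift is contractive outside a ball.
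\end{abstract}

\section{Introduction}
\subsection{The model}

We study how fast a noisy conductance-based neuron forgets its initial state. Fix $0<V_L<V_E$, constants $\gamma,g_L,a>0$ and a positive function $G\in\mathcal C^2([V_L,V_E])$. The voltage and the conductance form a process $Z_t=(v_t,g_t)$ in $\D=[V_L,V_E]\times\R_+$, which solves
\begin{equation}\label{eq:SDE}
\left\{\begin{array}{rcl}
\dd v_t&=&\big[g_L(V_L-v_t)+g_t(V_E-v_t)\big]\dd t\,,\\[2pt]
\dd g_t&=&\gamma\big(G(v_t)-g_t\big)\dd t+\sqrt2a\,\dd B_t+\dd L_t\,.
\end{array}\right.
\end{equation}
Here $B$ is a real Brownian motion. The continuous non-decreasing process $L$ starts from $0$, grows only when $g_t=0$, and keeps $g_t$ non-negative. This reduced form of the Morris--Lecar system \cite{ML} is the one studied by Herda, Monmarch\'e and Perthame \cite{HMP}. The law of $Z_t$ solves a voltage-conductance kinetic equation with no flux at $g=0$.

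Two regimes are treated in \cite{HMP}. Under the condition
\begin{equation}\label{eq:small}
(V_E-V_L)\|G'\|_\infty<g_L\,,
\end{equation}
two solutions driven by the same noise approach each other at an exponential rate, almost surely. This gives contraction of all the Wasserstein distances $\W_p$, a gradient bound and a log-Sobolev inequality. Without \eqref{eq:small} the noiseless system may have several equilibria. In that case a mirror coupling, in the line of \cite{Eberle,EGZ}, gives contraction of $\W_1$. For $p>1$, only convergence to equilibrium is then obtained, by interpolation, at the price of extra moments and of a smaller rate.

The same gap between $p=1$ and $p>1$ appears for general diffusions. Mirror couplings use a cost that is concave near the diagonal. For $p>1$ they lead to bounds that are H\"older, not Lipschitz, in the initial distance \cite{LuoWang}. Contraction of $\W_p$ without global dissipativity has been proved for elliptic diffusions under ultracontractivity-type assumptions \cite{Wang} or at high temperature \cite{MonHigh}. The closest recent work is by Monmarch\'e \cite{Mon26}. It allows degenerate noise and gives contraction along the synchronous coupling when a Feynman--Kac eigenvalue, which depends on $p$, is negative. It also shows that, for elliptic diffusions, this coupling cannot improve on the Bakry--\'Emery curvature as $p\to\infty$. For a potential that is strongly convex outside a ball, it leaves open whether $\W_2$ is contracted at low temperature. Log-Sobolev inequalities for non-explicit steady states of elliptic and kinetic diffusions on the whole space are proved in \cite{MonWang,HKR}.

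We remove \eqref{eq:small} for all $p$, including $p=\infty$. We construct no coupling. Instead we bound the gradient of the semigroup, by stopping the process when it enters a large compact subset of the interior of $\D$. On this set, a Harnack inequality turns the $\W_1$ contraction of \cite{HMP} into a pointwise estimate. Outside it, we need the flow to contract conditionally on the final position. The difficulty comes from paths along which $g$ stays small, since the drift may expand distances there. The reflection erases differences of conductance, and we show that such paths are reflected with high probability, uniformly in both of their endpoints.

\medskip
Section~\ref{sec:results} states the results and Section~\ref{sec:proofs} proves them. Section~\ref{sec:ext} gives applications to the mean-field equation and to elliptic diffusions.

\subsection{Main results}\label{sec:results}

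Let $(P_t)_{t\ge0}$ be the semigroup of \eqref{eq:SDE}, and let $\nu P_t$ be the law of $Z_t$ when $Z_0$ has law $\nu$. For $p\in[1,\infty]$, the distance $\W_p(\nu,\mu)\in[0,\infty]$ is the infimum of $\|X-X'\|_{L^p}$ over random variables with laws $\nu$ and $\mu$. The \emph{optimal rate} $\lambda_p$ is the supremum of those $\lambda\in\R$ for which there is $C$ such that
\begin{equation}\label{eq:contraction}
\W_p(\nu P_t,\mu P_t)\le Ce^{-\lambda t}\,\W_p(\nu,\mu)
\end{equation}
for all $t\ge0$ and all probability measures $\nu,\mu$ on $\D$. It is enough to check \eqref{eq:contraction} on Dirac masses. This follows from the convexity of transport costs \cite[Theorem 4.8]{Villani} for finite $p$, and from $\W_p\uparrow\W_\infty$ for $p=\infty$. In particular $\lambda_p$ is non-increasing in $p$.

We use the following result, \cite[Theorem 2]{HMP}: \emph{for all values of the parameters with $a>0$, one has $\lambda_1>0$, and there is a unique invariant probability measure $\mu_\infty$, all of whose moments are finite.}

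\begin{theorem}[Contraction of every order]\label{thm:main}
For all values of the parameters with $a>0$,
\[
\lambda_p=\lambda_1\quad\text{for all }p\in[1,\infty)\,,\qquad \lambda_\infty=\min(\lambda_1,g_L)>0\,.
\]
In particular, for each $\lambda<\min(\lambda_1,g_L)$, inequality \eqref{eq:contraction} holds for all $p\in[1,\infty]$ with a constant $C$ that does not depend on $p$.
\end{theorem}

The case $p=\infty$ says that the laws at time $t$ of the processes started from $z$ and $z'$ can be coupled so as to be within distance $Ce^{-\lambda t}|z-z'|$ almost surely. For finite $p$, taking $\mu=\mu_\infty$ gives convergence in $\W_p$ at every rate below $\lambda_1$, assuming only a moment of order $p$. Both values of the minimum occur (Remark~\ref{rem:jump}), so the optimal rate can jump at $p=\infty$.

For a Lipschitz function $\varphi$ on $\D$, we write $|\na\varphi|(z)=\limsup_{z'\to z}|\varphi(z')-\varphi(z)|/|z'-z|$. We also set $\Ent_\mu(F)=\mu(F\ln F)-\mu(F)\ln\mu(F)$.

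\begin{corollary}[Gradient bound and log-Sobolev inequality]\label{cor}
Let $0<\lambda<\min(\lambda_1,g_L)$. There is $C$ such that, for all bounded Lipschitz $\varphi$ and all $t\ge0$,
\begin{align}
|\na P_t\varphi|&\le Ce^{-\lambda t}P_t|\na\varphi|\,,\label{eq:grad}\\
\Ent_{\mu_\infty}\big(P_t(\varphi^2)\big)&\le\frac{2a^2C^2}{\lambda}\,e^{-2\lambda t}\int_\D|\na\varphi|^2\,\dd\mu_\infty\,.\label{eq:LSI}
\end{align}
\end{corollary}

At $t=0$, \eqref{eq:LSI} is a log-Sobolev inequality for $\mu_\infty$. This inequality and \eqref{eq:grad} were obtained in \cite{HMP} under \eqref{eq:small}. Lower bounds on $\lambda_1$, such as the one in \cite{HMP}, now apply to every finite $p$. Our prefactors $C$ come in part from compactness arguments and are not explicit.

\section{Proofs}\label{sec:proofs}

An affine change of the variable $v$ affects only the prefactors, so we assume $V_L=0$ and $V_E=1$. Then $\dot v=g(1-v)-g_Lv$. We set
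\[
\sigma=\sqrt2a\,,\qquad k=\gamma\|G'\|_\infty\,,\qquad\kappa=1+k\,.
\]
The constants $C,c>0$ may change from line to line. The letter $h$ denotes a non-negative bounded Borel function.

\subsection{Differences of solutions}

The Skorokhod map is Lipschitz for the uniform norm. Hence \eqref{eq:SDE} has a unique solution for every continuous driving path $\sigma B$, and $(Z,L)$ depends continuously on this path and on the starting point.

Let $(Z,L)$ be driven by $\sigma B$ and $(Z',L')$ by $\sigma B+\int_0^\cdot U_s\dd s$. The differences $x=v'-v$ and $y=g'-g$ satisfy
\begin{equation}\label{eq:diff}
\begin{aligned}
\dot x&=-(g_L+g)x+(1-v')y=-(g_L+g')x+(1-v)y\,,\\
\dd y&=(k_sx-\gamma y+U_s)\,\dd s+\dd L'-\dd L\,,\qquad|k_s|\le k\,.
\end{aligned}
\end{equation}
The measure $\dd L'$ is carried by $\{y\le0\}$ and $\dd L$ by $\{y\ge0\}$. Therefore
\begin{equation}\label{eq:lip}
\dd|y|\le(k|x|-\gamma|y|+|U_s|)\,\dd s\,,\qquad|Z_t'-Z_t|\le e^{\kappa t}\Big(|Z_0'-Z_0|+\int_0^t|U_s|\dd s\Big).
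\end{equation}

Let $g^0$ solve the reflected equation $\dd g^0=-\gamma g^0\dd t+\sigma\dd B+\dd L^0$ with $g^0_0=0$. It has the law of the modulus of an Ornstein--Uhlenbeck process. Since $G>0$, the function $(g^0-g)^+$ is non-increasing, so $g\ge g^0$ for every starting point. This has two consequences. First, for $t>0$ we have $g_t>0$ and $0<v_t<1$ almost surely, that is, $P_t(z,\partial\D)=0$. Second, for $t>0$,
\begin{equation}\label{eq:smallball}
\sup_{z\in\D}\mathbb P_z\Big(\int_0^tg_s\dd s\le\eps\Big)\longrightarrow0\qquad\text{as }\eps\to0\,.
\end{equation}

\subsection{From $\W_1$ to $\W_p$: a general criterion}\label{sec:criterion}

In this section, $\D$ is any closed convex subset of $\R^d$ with non-empty interior $\D^\circ$. The processes $Z^z$, $z\in\D$, are the strong solutions of a possibly reflected stochastic differential equation, all driven by the same Brownian motion. We assume that $|Z_t^{z'}-Z_t^z|\le e^{\kappa t}|z'-z|$ for some $\kappa\ge0$, that $P_t(z,\partial\D)=0$ for $t>0$, and that there is an invariant probability measure $\mu_\infty$ with a finite first moment. Put
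\[
J_t=\limsup_{z'\to z}\frac{|Z_t^{z'}-Z_t^z|}{|z'-z|}\le e^{\kappa t}\,.
\]
By the flow property, $J_{t+s}$ is at most $J_t$ times the factor $J_s$ of the flow restarted at time $t$ from $Z_t$.

Let $\varphi$ be bounded and Lipschitz and let $R\le t$ be a stopping time. Then $P_t\varphi(z')=\E[P_{t-R}\varphi(Z_R^{z'})]$ for every $z'$. Fatou's lemma, applied to the bounded difference quotients, gives
\begin{equation}\label{eq:slope}
|\na P_t\varphi|(z)\le\E_z\big[J_R\,|\na P_{t-R}\varphi|(Z_R)\big]\,.
\end{equation}
In particular $|\na P_t\varphi|\le e^{\kappa t}P_t|\na\varphi|$.

\begin{proposition}[Criterion]\label{prop:criterion}
Let $q\in[1,\infty)$ and $\rho>0$. Assume the following.
\begin{itemize}
\item[\rm(H1)] $\Lip(P_t\varphi)\le C_0e^{-\rho t}\Lip(\varphi)$ for all $t\ge0$ and all bounded Lipschitz $\varphi$.
\item[\rm(H2)] There is a compact set $K\subset\D^\circ$, with hitting time $S=\inf\{t\ge0:Z_t\in K\}$, such that for all $z$, $t$ and $h$,
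\[
\E_z\big[J_t\,h(Z_t);\,S\ge t\big]\le C_0e^{-\rho t}\big(P_t(h^q)(z)\big)^{1/q}.
\]
\item[\rm(H3)] For every compact set $K'\subset\D^\circ$ there are $T,C>0$ such that $\delta_zP_1\le C\,\delta_{z'}P_T$ for all $z,z'\in K'$.
\end{itemize}
Then for every $\lambda\in(0,\rho)$ there is $C$ such that, for all $t\ge0$ and all bounded Lipschitz $\varphi$,
\begin{equation}\label{eq:gradq}
|\na P_t\varphi|\le Ce^{-\lambda t}\big(P_t(|\na\varphi|^q)\big)^{1/q}.
\end{equation}
\end{proposition}

\begin{proof}
Write $F_t=P_t\varphi$ and $H_t=(P_t(|\na\varphi|^q))^{1/q}$. Then
\[
(P_s(H_t^q))^{1/q}=H_{t+s}\,,\qquad P_sH_t\le H_{t+s}\,,\qquad|\na F_t|\le e^{\kappa t}H_t\,.
\]
For $t\ge1$, introduce the finite, non-decreasing quantity
\[
m(t)=\sup_{1\le s\le t}\ \sup_K\ e^{\lambda s}|\na F_s|\,.
\]
No constant below depends on $\varphi$.

\medskip\noindent\emph{Step 1: reduction to $K$.} On $\{n\le S<n+1\}$ we have $J_S\le e^\kappa J_n$. So (H2) with $h=1$ gives
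\[
\E_z[e^{\lambda S}J_S;\,S<\infty]\le C\sum_{n\ge0}e^{(\lambda-\rho)n}<\infty\,.
\]
Apply \eqref{eq:slope} with $R=S\wedge(t-1)$. On $\{S\ge t-1\}$, use $|\na F_1|\le e^\kappa H_1$ and (H2). On the complement, use the definition of $m$. We get a constant $C_1$ such that
\begin{equation}\label{eq:step1}
e^{\lambda t}|\na F_t|\le C_1\big(H_t+m(t)\big)\qquad\text{on }\D\,,\text{ for }t\ge1\,.
\end{equation}

\medskip\noindent\emph{Step 2: a bound on $m$.} Choose $T>0$ with $C_0C_1e^{(\lambda-\rho)T}\le1/4$. Then choose a compact convex set $K'$, with $K\subset K'\subset\D^\circ$, such that
\[
\eta:=\sup_{z\in K}P_T\big(z,\D\setminus\operatorname{int}K'\big)\quad\text{satisfies}\quad2C_1e^{(\kappa+\lambda)T}\eta\le1/4\,.
\]
This is possible by Dini's lemma. Indeed these probabilities are upper semicontinuous in $z$, and they decrease to $P_T(z,\partial\D)=0$ as $K'$ exhausts $\D^\circ$.

For $t\ge1$, set
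\[
\bar H(t)=\sup_{1\le s\le t}\ \sup_{K'}H_s\,,\qquad M=C_1e^{-\lambda t}\big(\bar H(t)+m(t)\big)\,.
\]
By \eqref{eq:step1} and convexity, $F_t$ is $M$-Lipschitz on $K'$. Let $\tilde F=F_t\circ\pi$, where $\pi$ is the projection onto $K'$. This function is $M$-Lipschitz on $\D$ and equals $F_t$ on $K'$. By \eqref{eq:step1} again,
\[
|\na(F_t-\tilde F)|\le2M\,\mathbf 1_{\D\setminus\operatorname{int}K'}+C_1e^{-\lambda t}H_t\,.
\]
Write $F_{t+T}=P_T\tilde F+P_T(F_t-\tilde F)$. Apply (H1) to the first term and \eqref{eq:slope} to the second. On $K$, this gives
\[
|\na F_{t+T}|\le C_0e^{-\rho T}M+e^{\kappa T}\big(2M\eta+C_1e^{-\lambda t}H_{t+T}\big)\,.
\]
By the choice of $T$ and $K'$, it follows that
\[
e^{\lambda(t+T)}\sup_K|\na F_{t+T}|\le\tfrac12m(t)+C\bar H(t+T)\,.
\]
For $1\le s\le1+T$ we simply use $|\na F_s|\le e^{\kappa s}H_s$. Altogether $m(t)\le\frac12m(t)+C\bar H(t)$, so $m(t)\le C\bar H(t)$. Inserting this in \eqref{eq:step1},
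\begin{equation}\label{eq:step2}
e^{\lambda t}|\na F_t|\le C\big(H_t+\bar H(t)\big)\qquad\text{on }\D\,,\text{ for }t\ge1\,.
\end{equation}

\medskip\noindent\emph{Step 3: the estimate on $K$.} Since $\mu_\infty(\partial\D)=0$, there is a Lipschitz function $0\le\chi\le1$, compactly supported in $\D^\circ$, with $\mu_\infty(\chi)\ge3/4$. By (H1), $P_r\chi\ge1/2$ on $K'$ for all large $r$. Apply (H3) to $K'\cup\operatorname{supp}\chi$, and integrate its right-hand side against $\chi\cdot\delta_{z'}P_r$. We obtain $T'$ and $C$ such that
\[
\delta_zP_1\le C\,\delta_{z'}P_r\qquad\text{for all }z,z'\in K'\text{ and all }r\ge T'.
\]
Test this on $P_{s-1}(|\na\varphi|^q)$, with $1\le s\le t$ and $r=t+T'-s+1$. It gives $\bar H(t)\le C\inf_{K'}H_{t+T'}$. Hence, by \eqref{eq:step2}, on $K$ and for $t\ge1$,
\[
|\na F_{t+T'}|\le e^{\kappa T'}P_{T'}|\na F_t|\le Ce^{-\lambda t}\big(H_{t+T'}+\bar H(t)\big)\le Ce^{-\lambda t}H_{t+T'}\,.
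\]
Times below $1+T'$ are covered by $|\na F_t|\le e^{\kappa t}H_t$. So \eqref{eq:gradq} holds on $K$ for all $t\ge0$.

\medskip\noindent\emph{Step 4: the estimate on $\D$.} By \eqref{eq:slope} with $R=S\wedge t$, (H2) and Step 3,
\[
|\na F_t|(z)\le C_0e^{-\rho t}H_t(z)+Ce^{-\lambda t}\,\E_z\big[e^{\lambda S}J_SH_{t-S}(Z_S);\,S<t\big]\,.
\]
For an integer $n<t$, the strong Markov property and Jensen's inequality give
\[
\E_z\big[H_{t-S}(Z_S)\mathbf 1_{S<t}\,\big|\,\mathcal F_n\big]\le H_{t-n}(Z_n)\qquad\text{on }\{S\ge n\}\,.
\]
The contribution of $\{n\le S<n+1\}$ to the expectation above is therefore at most
\[
Ce^{\lambda n}\,\E_z\big[J_nH_{t-n}(Z_n);\,S\ge n\big]\le Ce^{(\lambda-\rho)n}H_t(z)\,.
\]
Summing over $n$ completes the proof.
\end{proof}

\subsection{Reflection along low paths}

We return to \eqref{eq:SDE}. This section contains the estimate that handles the boundary. Fix $\tau>0$ such that
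\begin{equation}\label{eq:tau}
6(1+g_L)\tau\le1\,,\qquad4\gamma\tau\le1\,,\qquad100\,k\tau^2\le1\,.
\end{equation}

\begin{proposition}[Low paths are reflected]\label{prop:reflection}
There are $C,\eps_0>0$, depending on $\tau$, such that for all $\eps\le\eps_0$, all $z\in\D$ and all $h$,
\[
\E_z\Big[h(Z_{3\tau});\ L_{3\tau}=0,\ \int_0^{3\tau}g_s\dd s\le\eps\Big]\le C\eps\,P_{3\tau}h(z)\,.
\]
\end{proposition}

We freeze all but three Gaussian coordinates of the noise, as in the stratification method \cite{DLS}. The paths with a given endpoint then form, roughly speaking, a curve in $\R^3$. The low unreflected ones fill a piece of size $O(\eps)$ of this curve. The curve continues over a distance of order one, because a downward push on a low path is absorbed by the boundary and can be compensated later.

Fix a smooth function $\psi\ge0$, supported in $(0,\tau)$, with $\int\psi=1$. Set $\underline r=g_L\tau/e$.

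\begin{lemma}\label{lem:linear}
On $[0,\tau]$, consider the system
\[
\dot x=-A_sx+r_sy\,,\qquad\dot y=k_sx-\gamma y+U_s\,,
\]
where $\int_0^\tau|A_s|\dd s\le1$, $\underline r\le r_s\le1$ and $|k_s|\le k$. There is $c>0$, depending only on $\psi$ and $\underline r$, such that:
\begin{itemize}
\item[\rm(i)] if $U=\psi$ and $x_0=y_0=0$, then $x_\tau,y_\tau\in[c,2]$;
\item[\rm(ii)] if $U=-\psi$ and $x_\tau=y_\tau=0$, then $0\le y\le3/2$ on $[0,\tau]$, $y_0\ge1/2$ and $c\le-x_0\le9\tau y_0$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), let $n_s=\int_0^s\psi$ and $y_s^*=\sup_{[0,s]}|y|$. Then $|x_s|\le e\tau y_s^*$, so
\[
|y_s-n_s|\le(ek\tau^2+\gamma\tau)\,y_s^*\le y_s^*/3\,.
\]
As $n$ is non-decreasing, $y_s^*\le3n_s/2$, and thus $n_s/2\le y_s\le3n_s/2$. By variation of constants,
\[
\frac{\underline r}{2e}\int_0^\tau n_s\dd s\le x_\tau\le\frac{3e\tau}2\,.
\]
In case (ii), the same computation runs backward in time, with $n_s=\int_s^\tau\psi$ and $-x_0$ in place of $x_\tau$.
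\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reflection}]
Assume $\eps\le1/2$. Let $\psi_i=\psi(\cdot-i\tau)$ for $i=0,1,2$. On $[0,3\tau]$, write
\[
\sigma B=W+\sum_{i=0}^2\theta_i\int_0^\cdot\psi_i\,,\qquad\theta_i=\frac{\sigma}{\|\psi\|_2^2}\int\psi_i\,\dd B\,.
\]
The $\theta_i$ are independent centred Gaussian variables, and they are independent of $W$. Fix $z$ and $W$, and regard the solution as a function of $\theta\in\R^3$. Set
\[
\Phi(\theta)=Z_{3\tau}\,,\qquad E=\Big\{\theta\in\R^3:\ L_{3\tau}=0,\ \int_0^{3\tau}g_s\dd s\le\eps\Big\}\,.
\]
The map $\Phi$ is $C$-Lipschitz by \eqref{eq:lip}. The set $E$ is closed, and we may suppose it is not empty. No constant below depends on $z$, $W$ or $\eps$.

For $\theta\in E$ we have $\int_0^{3\tau}(g_L+g)\le1$. Since $\frac{\dd}{\dd s}(1-v)=g_L-(g_L+g)(1-v)$, it follows that
\begin{equation}\label{eq:rlow}
1-v_s\ge\underline r\qquad\text{for }s\in[\tau,3\tau]\,.
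\end{equation}
We always compare a path $\theta\in E$ with another path $\theta'$. We use \eqref{eq:diff} with $U=\sum_i(\theta_i'-\theta_i)\psi_i$, in the form $\dot x=-Ax+ry$ with $A=g_L+g'$ and $r=1-v$.

\medskip\noindent\emph{Step 1: $E$ is small.} For $\theta\in E$, integrating the equation for $g$ against $\psi_i$ gives
\[
\|\psi\|_2^2\,\theta_i=-\int\dot\psi_i\,g-\gamma\int\psi_i\,(G(v)-g)\,.
\]
Hence $|\theta|\le C$. If also $\theta'\in E$, then $\int|y|\le2\eps$ and $\sup|x|\le2\eps$. Integrating the equation for $y$ against $\psi_i$ gives $|\theta'-\theta|\le C\eps$. So $E$ lies in a fixed ball and has diameter at most $C\eps$.

\medskip\noindent\emph{Step 2: if $\theta,\theta'\in E$ and $\theta_0=\theta_0'$, then $|\theta'-\theta|\le C|\Phi(\theta')-\Phi(\theta)|$.} There is no reflection term in this case. Write $U=\alpha_1\psi_1-\alpha_2\psi_2$. Apply Lemma~\ref{lem:linear}(i) on $[\tau,2\tau]$. Apply Lemma~\ref{lem:linear}(ii) and Gronwall's lemma on $[2\tau,3\tau]$. We get two expressions for the difference at time $2\tau$:
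\[
(x_{2\tau},y_{2\tau})=\alpha_1(\xi_1,\eta_1)=\alpha_2(-\xi_2,\eta_2)+O\big(|\Phi(\theta')-\Phi(\theta)|\big)\,,
\]
with $\xi_i,\eta_i\in[c,C]$. The determinant $\xi_1\eta_2+\xi_2\eta_1$ is at least $2c^2$, which proves the claim.

\medskip\noindent\emph{Step 3: compensating a downward push.} Let $c_1=e^{-2\kappa\tau}/8$. We claim that, for $\eps$ small enough, for every $\theta\in E$ and every $\alpha_0\in[0,c_1]$, there is $(\alpha_1,\alpha_2)\in[0,c_1]\times[0,1/2]$ such that
\begin{equation}\label{eq:cover}
\Phi\big(\theta+(-\alpha_0,\alpha_1,-\alpha_2)\big)=\Phi(\theta)\,.
\end{equation}
We match a forward solution and a backward solution at time $2\tau$.

\emph{Forward solution.} On $[0,2\tau]$, take $U=-\alpha_0\psi_0+\alpha_1\psi_1$ with $\alpha_1\in[0,c_1]$. The perturbed path may be reflected. By \eqref{eq:lip}, $|y|\le1/4$, so $A\ge0$ and $\int A\le1$. Let $(X,Y)=(x_{2\tau},y_{2\tau})$, a continuous function of $\alpha_1$. Put $\bar x=\sup|x|$ and $\bar y=\sup y\ge0$, both over $[0,2\tau]$. Variation of constants from time $0$ bounds $x$ from above, and from time $2\tau$ it bounds $x$ from below:
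\begin{equation}\label{eq:xbar}
x\le2\tau\bar y\,,\qquad\bar x\le e\,(X^-+2\tau\bar y)\,.
\end{equation}
There is no reflection term when $y>0$. Therefore
\begin{equation}\label{eq:ybar}
y_s\le2\tau k\bar x\qquad\text{whenever }U\le0\text{ on }[0,s]\,.
\end{equation}
We need three facts.

(a) \emph{If $\alpha_1=0$, then $X+9\tau Y^+\le0$.} By \eqref{eq:xbar} and \eqref{eq:ybar}, $\bar y\le2ek\tau X^-+4ek\tau^2\bar y$. Hence $\bar y\le11k\tau X^-$. If $X\ge0$, then $\bar y=0$, and so $X=0$ by \eqref{eq:xbar}. Thus $X\le0$ in all cases, and $9\tau Y^+\le99k\tau^2X^-\le-X$.

(b) \emph{If $X=0$, then $Y\ge0$.} Here $\bar x\le2e\tau\bar y$. If $\bar y=0$, then $x\equiv0$, and $Y=0$ by \eqref{eq:rlow}. If $\bar y>0$, then \eqref{eq:ybar} gives $y\le4ek\tau^2\bar y<\bar y$ on $[0,\tau]$. So the maximum of $y$ is reached in $[\tau,2\tau]$. On this interval $U\ge0$, hence $\dd y\ge-(k\bar x+\gamma\bar y)\dd s$. It follows that $Y\ge(1-2ek\tau^2-\gamma\tau)\bar y>0$.

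(c) \emph{If $\alpha_1=c_1$ and $\eps$ is small enough, then $X>0$.} Suppose $X\le0$. Since $g'\ge0$, we have $y\ge-g$, so $\int y^-\le\eps$. The formula
\[
X=\int_0^{2\tau}e^{-\int_s^{2\tau}A}\,r_sy_s\,\dd s
\]
then gives $\int ry^+\le e\eps$. Hence $\bar x\le C\eps$, and $\int_\tau^{2\tau}|y|\le C\eps$ by \eqref{eq:rlow}. Integrate the equation for $y$ against $\psi_1$ and use $\dd L'\ge0$. This gives $\alpha_1\le C\eps$, which is false for small $\eps$.

\emph{Backward solution.} Extend $G$ to $\R$ with the same Lipschitz constant. For $\alpha_2\in[0,1/2]$, solve on $[2\tau,3\tau]$
\[
\dot x=-(g_L+g+y)x+(1-v)y\,,\qquad\dot y=\gamma\big(G(v+x)-G(v)\big)-\gamma y-\alpha_2\psi_2\,,
\]
with $x_{3\tau}=y_{3\tau}=0$. First truncate $y$ to $[-1,1]$ in the coefficient $g_L+g+y$. Lemma~\ref{lem:linear}(ii) then applies and gives $0\le y\le3/4$, so the truncation is inactive. The value $(-\hat X,\hat Y)$ at time $2\tau$ is continuous in $\alpha_2$ and vanishes at $\alpha_2=0$. It satisfies
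\[
0\le\hat X\le9\tau\hat Y\,,\qquad\hat Y\ge\alpha_2/2\,.
\]

\emph{Matching.} On $[0,c_1]\times[0,1/2]$, consider the continuous functions
\[
f_1=X+\min(\hat X,9\tau Y^+)\,,\qquad f_2=\hat Y-Y^+\,.
\]
By (a), $f_1\le0$ when $\alpha_1=0$. By (c), $f_1>0$ when $\alpha_1=c_1$. Also $f_2\le0$ when $\alpha_2=0$, and $f_2\ge0$ when $\alpha_2=1/2$ because $|Y|\le1/4$. The Poincar\'e--Miranda theorem gives a common zero of $f_1$ and $f_2$.

At this zero $\hat Y=Y^+$, so $\hat X\le9\tau Y^+$ and $X=-\hat X$. If $Y<0$, then $\hat Y=\hat X=X=0$, which contradicts (b). Thus $(X,Y)=(-\hat X,\hat Y)$. On $[2\tau,3\tau]$ we have $g+y\ge0$. So $(v+x,g+y)$ continues the forward solution as a solution of the reflected equation, with no further reflection. It ends at $\Phi(\theta)$, which proves \eqref{eq:cover}.

\medskip\noindent\emph{Step 4: comparison of volumes.} Let $\mathcal A\subset\D$ be a Borel set and let $\ell$ be the area of $\mathcal A\cap\Phi(E)$. By Step 2, every slice of $E\cap\Phi^{-1}(\mathcal A)$ at fixed $\theta_0$ has area at most $C\ell$. By Step 1, this set therefore has volume at most $C\eps\ell$.

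Let $\theta_0^*$ be the minimum of $\theta_0$ on $E$, and take $\eps$ so small that $\operatorname{diam}E\le c_1/2$. Let $\theta_0'\in[\theta_0^*-c_1/2,\theta_0^*]$. By Step 3, the image of a fixed disc under the $C$-Lipschitz map $\Phi(\theta_0',\cdot)$ contains $\Phi(E)$. So the slice of $\Phi^{-1}(\mathcal A)$ at $\theta_0'$ meets this disc in a set of area at least $c\ell$. Integrating in $\theta_0'$, we see that $\Phi^{-1}(\mathcal A)$ meets a fixed ball in a set of volume at least $c\ell$.

The density of $\theta$ is bounded, and it is bounded below on this ball. Hence
\[
\mathbb P\big(\theta\in E,\ \Phi(\theta)\in\mathcal A\,\big|\,W\big)\le C\eps\,\mathbb P\big(\Phi(\theta)\in\mathcal A\,\big|\,W\big)\,.
\]
It remains to take the expectation over $W$.
\end{proof}

\subsection{Contraction outside a compact set}

\begin{proposition}\label{prop:outside}
Let $q\in[1,\infty)$. Put $\rho_0=\min(g_L,\gamma)$ if $q=1$, and $\rho_0=\gamma$ if $q>1$. Then {\rm(H2)} holds for every $\rho\in(0,\rho_0)$.
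\end{proposition}

\begin{proof}
Fix $T$ such that $e^{1-\rho_0T}\le\frac12e^{-\rho T}$. It is enough to find $K$ such that, for all $z$ and $h$,
\begin{equation}\label{eq:block}
\E_z\big[J_Th(Z_T);\,S\ge T\big]\le e^{-\rho T}\big(P_T(h^q)(z)\big)^{1/q}.
\end{equation}
Indeed, this inequality can be iterated by the Markov property and the submultiplicativity of $J$. The last incomplete time interval is handled by $J_s\le e^{\kappa s}$. We take
\[
K=[\delta,1-\delta]\times[\delta^2,\delta^{-2}]\,,
\]
with $\delta$ small. We also fix $\tau$ satisfying \eqref{eq:tau}. The constants $C_T$ below do not depend on $\delta$ or $\tau$.

\medskip\noindent\emph{Step 1: the paths that avoid $K$.} Take $\delta$ so small that $(1-\delta)e^{-g_LT}>\delta$ and that, for $v\in[\delta,1-\delta]$,
\[
g\le\delta^2\ \Rightarrow\ \dot v<0\,,\qquad\qquad g\ge\delta^{-2}\ \Rightarrow\ \dot v\ge1/(2\delta)\,.
\]
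On $\{S\ge T\}$, define three times, each truncated at $T$. Let $t_1$ be the hitting time of $\{v\ge1-\delta\}\cup\{v\ge\delta,\ g\ge\delta^{-2}\}$. Let $t_2=\inf\{s\ge t_1:v_s\ge1-\delta\}$ and $t_3=\inf\{s\ge t_2:v_s<1-\delta\}$.

Before $t_1$, at each time $v<\delta$ or $g<\delta^2$. Between $t_1$ and $t_2$ the path stays above $K$, so $t_2-t_1\le2\delta$. Between $t_2$ and $t_3$ we have $v\ge1-\delta$. If $t_3<T$, then $v_{t_3}=1-\delta$ and $\dot v_{t_3}\le0$, which forces $g_{t_3}<\delta^2$. Since $\dot v\ge-g_Lv$, the voltage then stays above $\delta$ until time $T$. So the path stays below $K$, and $g<\delta^2$ on $(t_3,T)$.

Call $[0,t_1]$ and $[t_3,T]$ the \emph{low intervals}. When $v<\delta$ we have $g\le2(\dot v+g_Lv)$. Moreover $\dot v\mathbf 1_{v<\delta}$ is almost everywhere the derivative of $\min(v,\delta)$. Hence every subinterval $I$ of a low interval satisfies
\begin{equation}\label{eq:low}
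\int_Ig_s\dd s\le\eps:=2\delta(1+g_LT)+\delta^2T\,.
\end{equation}

Call \emph{windows} the intervals $[3j\tau,3(j+1)\tau]\subset[0,T]$, $j\in\mathbb N$. If $q=1$, let $\mathcal B$ be the event that, on some window, $\int g\le\eps$ and $L$ is constant. If $q>1$, let $\mathcal B$ be the event that $\int g\le\eps$ on some window.

\medskip\noindent\emph{Step 2: contraction on $\{S\ge T\}\setminus\mathcal B$.} Fix such a path, and drive a second solution from $z'\ne z$ by the same noise. Divide $(x,y)$ by $|z'-z|$ and put $N_s=|(x_s,y_s)|$. Then $N_0=1$ and $N_s\le e^{\kappa T}$.

On $[t_1,t_2]$, which has length at most $2\delta$, \eqref{eq:lip} gives
\[
N_{t_2}\le e^{-\rho_0(t_2-t_1)}N_{t_1}+C_T\delta\,.
\]

On $[t_2,t_3]$ we have $\delta(g_L+g)\ge(1-v)(g_L+g)=g_L+\dot v$. So $\int_s^t(g_L+g)\ge g_L(t-s)/\delta-1$ for $t_2\le s\le t\le t_3$. The first form of the equation for $x$ in \eqref{eq:diff} gives
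\[
|x_t|\le e^{1-g_L(t-t_2)/\delta}|x_{t_2}|+C_T\delta\,.
\]
Thus $\int_{t_2}^{t_3}|x|\le C_T\delta$, and $|y_{t_3}|\le e^{-\gamma(t_3-t_2)}|y_{t_2}|+C_T\delta$ by \eqref{eq:lip}. For $\delta\le g_L/\gamma$, we conclude that
\[
N_{t_3}\le e^{1-\rho_0(t_3-t_2)}N_{t_2}+C_T\delta\,.
\]

Now let $[s_1,s_2]$ be a low interval. We claim that, for $z'$ close enough to $z$,
\begin{equation}\label{eq:lowcontract}
N_{s_2}\le e^{-\rho_0(s_2-s_1)}N_{s_1}+C_T\tau\,.
\end{equation}
If $s_2-s_1\le6\tau$, this follows from \eqref{eq:lip}. For $q>1$ there is no other case, by \eqref{eq:low} and the definition of $\mathcal B$.

Let then $q=1$ and $s_2-s_1>6\tau$. The process $L$ is non-constant on every window contained in $[s_1,s_2]$. By continuity, the same is true of $L'$ when $z'$ is close to $z$. Each of these windows thus contains a time at which $g=0$, so that $y\ge0$, and a time at which $g'=0$, so that $y\le0$. Hence it contains a zero of $y$. (This loss of memory at the boundary is a known feature of reflected flows, see \cite{DZ}.) By \eqref{eq:lip}, $|y|\le C_T\tau$ on $[s_1+6\tau,s_2]$. The equation for $x$ then gives $|x_{s_2}|\le e^{-g_L(s_2-s_1)}|x_{s_1}|+C_T\tau$, and \eqref{eq:lowcontract} follows.

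Combining the four intervals, we obtain
\[
J_T\le e^{1-\rho_0T}+C_T(\tau+\delta)\qquad\text{on }\{S\ge T\}\setminus\mathcal B\,.
\]

\medskip\noindent\emph{Step 3: the event $\mathcal B$.} There are at most $T/\tau$ windows. For $q=1$, use Proposition~\ref{prop:reflection} and the Markov property at both ends of each window. For $q>1$, use \eqref{eq:smallball} and H\"older's inequality. In both cases
\[
\E_z\big[J_Th(Z_T);\,\mathcal B\big]\le o(1)\,\big(P_T(h^q)(z)\big)^{1/q},
\]
where $o(1)\to0$ as $\delta\to0$ for fixed $T$ and $\tau$, uniformly in $z$ and $h$. Choosing first $\tau$ and then $\delta$ small gives \eqref{eq:block}.
\end{proof}

\subsection{An interior Harnack inequality}

The next estimate is of a classical type for kinetic operators. We include a proof because $G$ is not smooth and the process is reflected.

\begin{proposition}\label{prop:harnack}
The process \eqref{eq:SDE} satisfies {\rm(H3)}.
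\end{proposition}

\begin{proof}
We work in the coordinates
\[
w=-\ln(1-v)\,,\qquad\omega=g-g_L(e^w-1)\,,
\]
which identify $\D^\circ$ with an open set $\mathcal O\subset\R^2$. As long as the process stays in $\mathcal O$, it solves
\[
\dd w=\omega\,\dd t\,,\qquad\dd\omega=b(w,\omega)\,\dd t+\sigma\,\dd B\,,
\]
where $b$ is affine in $\omega$, with coefficients that are $\mathcal C^1$ in $w$. Let $\tilde Z$ be the Kolmogorov process, obtained for $b=0$. Its generator is $\mathcal L_0=\omega\partial_w+a^2\partial_\omega^2$, and it has a Gaussian transition density $\Gamma_t(z,\xi)$.

Put $\beta(w,\omega)=\int_0^\omega b(w,r)\dd r$. By It\^o's formula,
\[
\int_0^tb\,\dd\omega=\beta(w_t,\omega_t)-\beta(w_0,\omega_0)-\int_0^t\big(\omega\,\partial_w\beta+a^2\partial_\omega b\big)\dd s\,.
\]
This is bounded along paths that stay in a compact set for a bounded time. Girsanov's theorem thus gives the following fact.
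\begin{itemize}
\item[(G)] Start $Z$ and $\tilde Z$ from the same point, and stop them on leaving an open set $O\Subset\mathcal O$ or at a time $t\le T$, whichever comes first. Then their laws have mutual densities bounded in terms of $O$ and $T$.
\end{itemize}
Given a compact set $K'$, fix an open set $O$ with $K'\subset O\Subset\mathcal O$.

\medskip\noindent\emph{Upper bound.} Let $\Psi(s,\cdot)=P_{1-s}h$ for $s\le1$. For $(s,\xi)\in(-1,1)\times O$ we have $\Psi(s,\xi)=\E_\xi\Psi(s+\zeta,Z_\zeta)$, where $\zeta$ is the minimum of $1-s$ and the exit time from $O$. Define $u(s,\xi)$ by the same expectation, with $\tilde Z$ in place of $Z$. By (G), $c\Psi\le u\le C\Psi$.

The function $u$ is bounded and harmonic for the space-time Kolmogorov process in $(-1,1)\times O$. By hypoellipticity \cite{Hormander}, it is a smooth solution of $(\partial_s+\mathcal L_0)u=0$ there. Take $\chi\in\mathcal C_c^\infty((-1,1)\times O)$ equal to $1$ near $\{0\}\times K'$. Dynkin's formula for $\chi u$ and an integration by parts give, for $z\in K'$,
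\[
u(0,z)=\int_0^1\!\!\int_Ou\,\Big[2a^2\partial_\omega\big(\Gamma_s(z,\cdot)\,\partial_\omega\chi\big)-\Gamma_s(z,\cdot)\,(\partial_s+\mathcal L_0)\chi\Big]\dd\xi\,\dd s\,.
\]
The derivatives of $\chi$ vanish near the pole $(0,z)$, so the bracket is bounded uniformly in $z\in K'$. Therefore
\begin{equation}\label{eq:mean}
P_1h(z)\le C\int_0^1\!\!\int_OP_{1-s}h(\xi)\,\dd\xi\,\dd s\,,\qquad z\in K'.
\end{equation}

\medskip\noindent\emph{Lower bound.} Choose $T_1$ with $e^{-g_LT_1}<\min_{\bar O}v$. Let $z',\xi\in\bar O$ and $t\in[T_1,T_1+1]$. Consider the positive continuous functions $g$ on $[0,t]$ whose end values are the conductances of $z'$ and $\xi$. For each of them, solve the equation for $v$, starting from the voltage $v_0$ of $z'$. These functions form a convex set, so the values of $v_t$ form an interval. Taking $g$ very small or very large away from the endpoints shows that this interval contains $(v_0e^{-g_Lt},1)$. In particular it contains the voltage of $\xi$.

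We have found a $\mathcal C^1$ curve $w$ such that $(w,\dot w)$ joins $z'$ to $\xi$ inside $\mathcal O$. This curve lies in the support of the Gaussian bridge of $\tilde Z$ from $z'$ to $\xi$ in time $t$. So the bridge stays in some open set $O'\Subset\mathcal O$ with positive probability. This probability is lower semicontinuous in $(z',\xi,t)$. By compactness, one set $O'$ and one positive lower bound work for all $(z',\xi,t)$. Since $\Gamma_t(z',\xi)\ge c$, fact (G) for $O'$ yields
\[
\delta_{z'}P_t\ge c\,\mathbf 1_O(\xi)\,\dd\xi\qquad\text{for }z'\in K',\ t\in[T_1,T_1+1]\,.
\]
Together with \eqref{eq:mean}, this gives
\[
P_1h(z)\le C\int_0^1P_{T_1+s}P_{1-s}h(z')\,\dd s=C\,P_{T_1+1}h(z')\,.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

We use Kuwada's duality \cite{Kuwada10}, in the form given in \cite{Kuwada13}, which needs no density for the kernel. \emph{Let $P$ be a Markov kernel on a Polish geodesic space, and let $p,q\in(1,\infty)$ be conjugate exponents. Suppose that $|\na P\varphi|\le\Lambda\,(P(|\na\varphi|^q))^{1/q}$ everywhere, for all bounded Lipschitz $\varphi$. Then $\W_p(\nu P,\mu P)\le\Lambda\,\W_p(\nu,\mu)$ for all $\nu,\mu$.}

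\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bounds.} We already know that $\lambda_p\le\lambda_1$ for all $p$.

Since $G>0$ and $L$ is non-decreasing, $\E g_t\ge e^{-\gamma t}g_0$. Hence
\[
\W_1\big(\delta_{(0,R)}P_t,\delta_{(0,0)}P_t\big)\ge e^{-\gamma t}R-\E_{(0,0)}g_t\,.
\]
Dividing by $R$ and letting $R\to\infty$ shows that $\lambda_1\le\gamma$.

The driving path $\sigma B_s=-\gamma G(0)s$ produces the constant solution $(0,0)$. By continuity, and because Wiener measure has full support, $(0,0)$ belongs to the support of $\delta_{(0,0)}P_t$. On the other hand, $v_t\ge e^{-g_Lt}$ when $v_0=1$. Thus $\W_\infty(\delta_{(0,0)}P_t,\delta_{(1,0)}P_t)\ge e^{-g_Lt}$, and $\lambda_\infty\le g_L$.

\emph{Lower bounds.} Condition (H1) holds for every $\rho\in(0,\lambda_1)$, by the definition of $\lambda_1$. Condition (H3) is Proposition~\ref{prop:harnack}.

Let $q>1$. As $\lambda_1\le\gamma$, Proposition~\ref{prop:outside} gives (H2) for every $\rho\in(0,\lambda_1)$. So \eqref{eq:gradq} holds for every $\lambda<\lambda_1$. By duality, $\lambda_p\ge\lambda_1$ for $1<p<\infty$.

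Let $q=1$. Then (H1) and (H2) hold for every positive $\rho<\min(\lambda_1,g_L)$. So \eqref{eq:grad} holds for every $\lambda<\min(\lambda_1,g_L)$. By Jensen's inequality, \eqref{eq:grad} implies \eqref{eq:gradq} for all $q$, with the same constants. Duality gives \eqref{eq:contraction} for all $p\in(1,\infty)$, with a constant independent of $p$. The case $p=\infty$ follows by letting $p\to\infty$, and the case $p=1$ by monotonicity on Dirac masses.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have just proved \eqref{eq:grad}. For \eqref{eq:LSI} we use the semigroup argument of Bakry and \'Emery \cite{BGL,MonAS}, in discrete time to avoid regularity questions. It relies only on \eqref{eq:grad} and \eqref{eq:lip}. The latter holds in the original variables with another $\kappa$, and $\kappa$ will disappear from the result.

Let $f$ be bounded and Lipschitz. By \eqref{eq:lip}, $f(Z_s)$ is a Lipschitz function of $B$ in the Cameron--Martin directions. Its Malliavin gradient has norm at most $\sigma\sqrt s\,e^{\kappa s}|\na f|(Z_s)$. Gross's inequality on Wiener space, $\Ent(\Xi^2)\le2\,\E\|D\Xi\|^2$ \cite{Gross}, then gives
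\[
\Ent_{\delta_zP_s}(f^2)\le2\sigma^2se^{2\kappa s}P_s(|\na f|^2)(z)\,.
\]
Put $F_t=P_t(\varphi^2+\eps)$. By \eqref{eq:grad} and the Cauchy--Schwarz inequality,
\[
|\na\sqrt{F_t}|^2\le C^2e^{-2\lambda t}P_t(|\na\varphi|^2)\,.
\]
Take $f=\sqrt{F_t}$ above and integrate in $z$ against the invariant measure:
\[
\Ent_{\mu_\infty}(F_t)-\Ent_{\mu_\infty}(F_{t+s})\le2\sigma^2se^{2\kappa s}C^2e^{-2\lambda t}\int_\D|\na\varphi|^2\dd\mu_\infty\,.
\]
As $t\to\infty$, $F_t$ converges boundedly to a constant, so its entropy tends to $0$. Sum the last inequality over the times $t+js$, $j\ge0$. Then let $s\to0$ and $\eps\to0$. Since $\sigma^2=2a^2$, we obtain \eqref{eq:LSI}.
\end{proof}

\begin{remark}\label{rem:jump}
If $\gamma\le g_L$, then $\lambda_1\le g_L$ and all the rates coincide. Suppose instead that $\gamma>g_L$ and that $G$ is constant. For two solutions driven by the same noise, $|y_t|\le e^{-\gamma t}|y_0|$. The comparison $g\ge g^0$ gives $\sup_z\E_ze^{-\int_0^1g}<1$. By the Markov property, $\E e^{-\int_s^tg}\le Ce^{-\eta(t-s)}$ for some $\eta>0$. The equation for $x$ then shows that
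\[
\lambda_1\ge\min(\gamma,g_L+\eta)>g_L=\lambda_\infty\,.
\]
\end{remark}

\section{Extensions}\label{sec:ext}
\subsection{The mean-field equation}

We use the original variables again. Let $G_0\in\mathcal C^2([V_L,V_E])$ and $G_1\in\mathcal C^2([V_L,V_E]^2)$ be positive. For a probability measure $f$ on $\D$, set
\[
G_f(v)=G_0(v)+\int_\D G_1(v,v')\,f(\dd v',\dd g')\,.
\]
A solution of the mean-field equation of \cite[Section 3.2]{HMP} is the flow of laws $(f_t)$ of a process that solves \eqref{eq:SDE} with $G_{f_t}$ in place of $G$.

\begin{theorem}[Non-linear convergence of every order]\label{thm:NL}
Let $f_*$ be a stationary solution. Then $f_*$ satisfies a log-Sobolev inequality. Moreover, there are $C,\lambda>0$ such that, for every solution $(f_t)$, every $p\in[1,\infty]$ and every $t\ge0$,
\[
\W_p(f_t,f_*)\le Ce^{-\lambda t}\,\W_p(f_0,f_*)+C\int_0^te^{-\lambda(t-s)}\,\W_1(f_s,f_*)\,\dd s\,.
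\]
\end{theorem}

The interaction is not assumed to be small. Whenever $f_t$ converges exponentially fast in $\W_1$, as in the weak-interaction regime of \cite[Theorem 4]{HMP}, it also does so in every $\W_p$ for which $\W_p(f_0,f_*)$ is finite.

\begin{proof}
Let $P^*$ be the semigroup of \eqref{eq:SDE} with $G=G_{f_*}$. Its invariant measure is $f_*$, so the first claim is Corollary~\ref{cor}. The non-linear process solves this same equation with the extra drift $U_s=\gamma(G_{f_s}-G_{f_*})(v_s)$, and $|U_s|\le C\,\W_1(f_s,f_*)$. By \eqref{eq:lip}, for $r\le1$,
\[
\W_\infty(f_{s+r},f_sP_r^*)\le C\int_s^{s+r}\W_1(f_u,f_*)\,\dd u\,.
\]
Take $r=t/n\le1$. Apply the triangle inequality along the sequence $f_*$, $(f_{jr}P^*_{t-jr})_{0\le j\le n}$, and use Theorem~\ref{thm:main} for $P^*$ on each term.
\end{proof}

\subsection{Elliptic diffusions at any temperature}

Proposition~\ref{prop:criterion} also settles the question from \cite{Mon26} recalled in the introduction. Consider on $\R^d$ the equation
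\[
\dd X_t=b(X_t)\,\dd t+\sigma\,\dd B_t\,,\qquad b\in\mathcal C^1(\R^d,\R^d)\,,\quad\sigma>0\,,
\]
and define its optimal rates $\lambda_p$ as before.

\begin{theorem}[Contraction at any temperature]\label{thm:elliptic}
Assume that there are $R,\rho_0>0$ such that $\xi\cdot\na b(x)\xi\le-\rho_0|\xi|^2$ for all $|x|\ge R$ and $\xi\in\R^d$. Then, for every $\sigma>0$ and every $p\in[1,\infty]$,
\[
\lambda_p\ge\min(\lambda_1,\rho_0)>0\,.
\]
The gradient bound \eqref{eq:grad} holds for every $\lambda<\min(\lambda_1,\rho_0)$.
\end{theorem}

\begin{proof}
Integrating $\na b$ along segments gives, for some $\kappa\ge0$,
\[
(x-y)\cdot\big(b(x)-b(y)\big)\le\min\Big(\kappa|x-y|^2,\ -\rho_0|x-y|^2+2R(\kappa+\rho_0)|x-y|\Big)\,.
\]
So the flow is $e^{\kappa t}$-Lipschitz. For a drift that is one-sided Lipschitz and strictly dissipative at large distances, Eberle \cite{Eberle} proved that $\lambda_1>0$ and that there is an invariant measure with a finite first moment. We are thus in the setting of Section~\ref{sec:criterion} with $\D=\R^d$, and (H1) holds for $\rho<\lambda_1$.

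Let $K$ be the closed ball of radius $R$. On $\{S\ge t\}$, the linearized equation gives $J_t\le e^{-\rho_0t}$. So (H2) holds with $q=1$ and any $\rho\le\rho_0$.

Finally, the parabolic Harnack inequality \cite{AS} states that non-negative solutions of $\partial_tu=\frac{\sigma^2}2\Delta u+b\cdot\na u$ on $(0,\infty)\times\R^d$ satisfy $\sup_{K'}u(1,\cdot)\le C_{K'}\inf_{K'}u(2,\cdot)$ for every compact set $K'$. For $u=P_th$, this is (H3). Proposition~\ref{prop:criterion} gives \eqref{eq:grad}, and we conclude by duality as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

For the stochastic Morris--Lecar model, any positive amount of noise restores the Wasserstein contraction of every order, the gradient bound and the log-Sobolev inequality that were known for a contracting drift. The optimal rate is the same for all finite orders. At infinite order the only further constraint is the leak, which limits the speed at which the voltage can fall.

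Two questions remain open. Our prefactors are not explicit, so the proof does not quantify the time needed for contraction to set in when $a$ is small. We have also not treated networks of $N$ neurons, for which \cite{HMP} gives a $\W_1$ contraction that is uniform in $N$ under weak interaction. The Harnack constants depend on the dimension, so a bound for $p>1$ that is uniform in $N$ would need another argument.

\end{document}
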